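\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{defi}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Spreading from an unbounded range]{A short proof of spreading from an unbounded range in the Fisher-KPP Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a weak solution of the Stefan problem
\[
u_t-d\Delta u=au-bu^2 \ \mbox{ in } \Omega(t),\qquad u=0,\ \ u_t=\mu|\nabla u|^2 \ \mbox{ on } \partial\Omega(t).
\]
Ding, Du and Guo proved that if $\Omega(0)$ lies between two parallel circular cones, then for large $t$ the range $\Omega(t)$ lies between the $(c_*-\epsilon)t$- and $(c_*+\epsilon)t$-neighbourhoods of the cone, where $c_*$ is the speed of the semi-wave. We give a short proof, in which $u$ is compared directly with one explicit family of radial functions. No auxiliary free boundary problem or dual equation is solved. The argument is the same for all opening angles, and it also applies to initial ranges which are not cone-like.
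\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the long-time behavior of the free boundary problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\medskip u_t-d\Delta u=au-bu^2 & \mbox{for } x\in\Omega(t),\ t>0,\\
\medskip u=0 \mbox{ and } u_t=\mu|\nabla u|^2 & \mbox{for } x\in\partial\Omega(t),\ t>0,\\
u(0,x)=u_0(x) & \mbox{for } x\in\Omega_0,
\end{array}\right.
\end{equation}
where $a,b,d,\mu>0$ and $\Omega_0\subset\R^N$ is a nonempty open set. We extend $u_0$ by zero and assume throughout that it is bounded and continuous on $\R^N$ and positive in $\Omega_0$. Solutions are taken in the weak sense recalled in Section 2, and $\Omega(t)=\{x: u(t,x)>0\}$.

Du and Lin \cite{DL} introduced \eqref{P} in one dimension as a model for an invading species with density $u$ and range $\Omega(t)$. For bounded $\Omega_0$ in higher dimensions the theory was developed in \cite{DG1,DG2,DMW}, and sharp asymptotics are given in \cite{DMZ2,LZ}. In that case a spreading solution advances at the speed $c_*$, the only $c>0$ for which the semi-wave problem
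\begin{equation}\label{sw}
-dq''+cq'=aq-bq^2,\ \ q>0 \ \mbox{ in } (0,\infty),\qquad q(0)=0,\quad \mu q'(0)=c
\end{equation}
can be solved.

Unbounded ranges were treated by Ding, Du and Guo \cite{DDG}. To state their result, put $e_N=(0,\dots,0,1)$ and, for $\phi\in(0,\pi)$, $G\subset\R^N$ and $r\in\R$,
\[
\Lambda^\phi:=\big\{x: x\cdot e_N>|x|\cos\phi\big\},\qquad N[G,r]:=\big\{x:\dist(x,G)<r\big\}.
\]

\begin{thm}\label{cone}
Suppose that, for some $\phi\in(0,\pi)$ and $\xi_1>\xi_2$,
\begin{equation}\label{conehyp}
\Lambda^\phi+\xi_1e_N\subset\Omega_0\subset\Lambda^\phi+\xi_2e_N,\qquad
\liminf_{x\in\Omega_0,\ \dist(x,\partial\Omega_0)\to\infty}u_0(x)>0.
\end{equation}
Let $u$ be a weak solution of \eqref{P} and let $\epsilon\in(0,c_*)$. Then
\begin{equation}\label{incl}
N\big[\Lambda^\phi,(c_*-\epsilon)t\big]\subset\Omega(t)\subset N\big[\Lambda^\phi,(c_*+\epsilon)t\big]\quad\mbox{for all large } t,
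\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in N[\Lambda^\phi,(c_*-\epsilon)t]}\Big|u(t,x)-\frac ab\Big|=0.
\end{equation}
If $\phi\geq\pi/2$, then also
\begin{equation}\label{shift}
\Lambda^\phi-\Big(\frac{c_*}{\sin\phi}-\epsilon\Big)t\,e_N\subset\Omega(t)\subset\Lambda^\phi-\Big(\frac{c_*}{\sin\phi}+\epsilon\Big)t\,e_N\quad\mbox{for all large } t.
\end{equation}
\end{thm}

This contains the two main results of \cite{DDG}, Theorems 1.1 and 1.2 there, together with the convergence to $a/b$ in their detailed versions in \cite[Section 3]{DDG}. We obtain it from a statement in which cones do not appear.

\begin{thm}\label{general}
Suppose that
\begin{itemize}
\item[(H)] for each $R>0$ there are $\sigma,D>0$ such that every point of $\Omega_0$ is within distance $D$ of some $y$ with $u_0\geq\sigma$ in $B_R(y)$.
\end{itemize}
Then, for every weak solution of \eqref{P} and every $\epsilon\in(0,c_*)$, \eqref{incl} and \eqref{conv} hold with $\Omega_0$ in place of $\Lambda^\phi$.
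\end{thm}

The proof in \cite{DDG} rests on a comparison principle in $\R^N$, obtained by regularizing and estimating a backward dual equation. It then treats $\phi>\pi/2$ and $\phi<\pi/2$ separately. The comparison functions are solutions of free boundary problems on a half-line, in a ball and outside a ball, together with a supersolution assembled from a spherical and a conical piece. Existence results and spreading estimates are needed for these auxiliary problems, as well as semi-waves for perturbed values of $a$ and $b$.

Two observations allow us to do without all of this. First, a weak solution can be compared with an explicit function $v$ by using a smoothed sign of $v-u$ as test function. The only troublesome term is a multiple of $v_t-\mu|\nabla v|^2$, which the Stefan condition makes small. Second, the functions
\[
A(t)\,q\big(\pm(r(t)-|x-y|)\big)^{\vphantom{1}},\qquad r'=\pm c_*A,
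\]
with $q$ extended by zero, satisfy the Stefan condition exactly. If $r$ is large and $A$ varies slowly, a single identity shows that they are subsolutions for $A\leq1-\delta$ (an expanding ball, smoothed at its centre) and supersolutions for $A\geq1+\delta$ (a shrinking hole). Since $A(0)$ may be arbitrarily small or large, the comparison can start at $t=0$.

Several of the ideas have earlier sources. Theorem \ref{general} is a free boundary counterpart of a theorem of Hamel and Rossi \cite[Theorem 2.4]{HR} for the Cauchy problem, and the plan of using retracting supersolutions for the upper bound is theirs. A shrinking hole also occurs in \cite{DDG}, on a bounded time interval. Multiples of semi-waves serve as comparison functions in \cite{DL,DDG}, and time-dependent multiples in \cite{DMZ1}, in the spirit of Fife and McLeod \cite{FM}. Testing with a smoothed sign is the classical method of Kato \cite{Kato}; see Carrillo \cite{Ca} for degenerate parabolic equations. Comparison of weak Stefan solutions with classical barriers is itself well known, and is usually deduced from a general comparison principle, as in \cite{DDG,KP}. What we add is the direct derivation in Lemma \ref{comp} and the treatment of both bounds by Lemma \ref{bar}.

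\begin{rem}
The only result on \eqref{P} that we quote is Proposition \ref{wave}, which defines $c_*$. Existence and uniqueness of the weak solution, proved in \cite[Section 2]{DDG}, are neither used nor reproved here: our theorems apply to every weak solution.
\end{rem}

Section 2 contains the definition of weak solutions and the comparison lemma. In Section 3 we construct the barriers and prove Theorems \ref{general} and \ref{cone}.

\section{Weak solutions and barriers}

Write $H_T=[0,T]\times\R^N$ and let $\iint$ denote integration over $H_T$. A \emph{test function} is a compactly supported $\varphi\in C^\infty(H_T)$ with $\varphi(T,\cdot)=0$. Put
\[
f(s)=as-bs^2,\qquad L=d/\mu,\qquad \alpha(s)=s-L\one_{\{s=0\}}\quad(s\geq0).
\]
The following is the notion of solution used in \cite[Definition 2.1]{DDG}.

\begin{defi}
A function $u\geq0$ is a weak solution of \eqref{P} if, for every $T>0$, it is bounded on $H_T$, it belongs to $H^1((0,T)\times B_r)$ for all $r$, and there is a measurable $\chi:H_T\to[0,1]$ with $\chi u=0$ such that
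\begin{equation}\label{weak}
\iint\big[d\nabla u\cdot\nabla\varphi-(u-L\chi)\varphi_t-f(u)\varphi\big]=\int_{\R^N}\alpha(u_0)\varphi(0,x)\,dx
\end{equation}
for all test functions $\varphi$.
\end{defi}

The map $t\mapsto u(t,\cdot)$ is continuous into $L^2_{loc}(\R^N)$. We fix the value $u(t,x)$ as the lower limit, as $r\to0$, of the mean of $u(t,\cdot)$ over $B_r(x)$; this leaves a continuous $u$ unchanged. An inequality between $u$ and a continuous function then holds everywhere in $H_T$ once it holds almost everywhere.

Replacing $u$ by $\frac ba\,u(t/a,\sqrt{d/a}\,x)$ changes $(a,b,d,\mu,c_*)$ into $(1,1,1,\frac{a\mu}{bd},\frac{c_*}{\sqrt{ad}})$ and preserves \eqref{weak} and (H). So from now on
\[
a=b=d=1,\qquad L=1/\mu,\qquad \cL v:=v_t-\Delta v-f(v).
\]

\begin{defi}
Let $v\geq0$ be bounded and Lipschitz on $H_T$, with $\nabla v$ and $\nabla^2v$ continuous in $\{v>0\}$. Suppose that, for some constant $C$,
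\begin{equation}\label{stefan}
\big|Lv_t-|\nabla v|^2\big|\leq Cv\quad\mbox{a.e. in } \{v>0\}.
\end{equation}
We call $v$ a lower barrier if $\cL v\leq0$ a.e.\ in $\{v>0\}$, and an upper barrier if $\cL v\geq0$ a.e.\ in $\{v>0\}$.
\end{defi}

\begin{lem}\label{comp}
Let $u$ be a weak solution. If $v$ is a lower barrier with $v(0,\cdot)\leq u_0$, then $v\leq u$ in $H_T$. If $v$ is an upper barrier with $v(0,\cdot)\geq u_0$, then $v\geq u$ in $H_T$.
\end{lem}

\begin{proof}
Fix a smooth nondecreasing $S$ with $S=0$ on $(-\infty,1]$ and $S=1$ on $[2,\infty)$, and set $S_n(s)=S(ns)$. As $n\to\infty$,
\begin{equation}\label{Sn}
S_n(s)\to\one_{\{s>0\}}\quad\mbox{and}\quad sS_n'(s)\to0\qquad\mbox{pointwise and boundedly.}
\end{equation}
We shall use that the first derivatives of an $H^1$ function vanish a.e.\ on its zero set.

\smallskip\noindent
{\bf Step 1:} {\it An inequality for $v-u$.}

For a test function $\varphi$, the support of $S_n(v)\varphi$ is a compact subset of $\{v>0\}$. Hence
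\[
\iint S_n(v)\varphi\,\cL v=\iint S_n(v)\big[v_t\varphi+\nabla v\cdot\nabla\varphi-f(v)\varphi\big]+\iint S_n'(v)|\nabla v|^2\varphi .
\]
By \eqref{stefan}, $S_n'(v)|\nabla v|^2=L\,\partial_t[S_n(v)-1]+O(vS_n'(v))$. Integrating by parts in $t$ and using \eqref{Sn}, we find that the right side tends to
\[
\iint\big[\nabla v\cdot\nabla\varphi-\alpha(v)\varphi_t-f(v)\varphi\big]-\int_{\R^N}\alpha(v(0,x))\varphi(0,x)\,dx.
\]
Take $\varphi\geq0$ for a lower barrier and $\varphi\leq0$ for an upper barrier. Then this limit is nonpositive, and so is $[\alpha(v(0,\cdot))-\alpha(u_0)]\varphi(0,\cdot)$, because $\alpha$ is increasing. Subtracting \eqref{weak} gives
\begin{equation}\label{diff}
\iint\big[\nabla w\cdot\nabla\varphi-z\varphi_t-(1-u-v)w\varphi\big]\leq0,
\end{equation}
where
\[
w:=v-u,\qquad z:=w+L\big(\chi-\one_{\{v=0\}}\big).
\]

\smallskip\noindent
{\bf Step 2:} {\it Testing with the sign of $w$.}

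Let $\theta=0$ for a lower barrier and $\theta=1$ for an upper barrier, and let $\zeta\geq0$ be a test function. Then $\varphi=(S_n(w)-\theta)\zeta$ has the required sign. It may be used in \eqref{diff}, as one sees by approximating $w$ locally in $H^1$ by smooth functions. Thus
\begin{equation}\label{two}
\iint S_n'(w)\big[|\nabla w|^2-zw_t\big]\zeta+\iint(S_n(w)-\theta)\big[\nabla w\cdot\nabla\zeta-z\zeta_t-(1-u-v)w\zeta\big]\leq0 .
\end{equation}
Where $w>0$ we have $v>0$ and $z=w+L\chi$. Where also $\chi>0$ we have $u=0$, so that $(w,w_t,\nabla w)=(v,v_t,\nabla v)$ a.e.\ there. Therefore, by \eqref{stefan},
\[
|\nabla w|^2-zw_t\ \geq\ \chi\big(|\nabla v|^2-Lv_t\big)-ww_t\ \geq\ -(C+|w_t|)\,w\quad\mbox{a.e. in } \{w>0\}.
\]
By \eqref{Sn} and dominated convergence, the first integral in \eqref{two} has nonnegative lower limit. In the second, $S_n(w)-\theta$ tends to $\one_{\{w>0\}}-\theta$. Set
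\[
W:=(\one_{\{w>0\}}-\theta)\,w,\qquad Z:=(\one_{\{w>0\}}-\theta)\,z,
\]
so that $W=(v-u)^+$ for a lower barrier and $W=(u-v)^+$ for an upper barrier. Since $\nabla W=(\one_{\{w>0\}}-\theta)\nabla w$ and $1-u-v\leq1$, we obtain
\begin{equation}\label{kato}
\iint\big[-Z\zeta_t-W(\Delta\zeta+\zeta)\big]\leq0 .
\end{equation}

\smallskip\noindent
{\bf Step 3:} {\it Conclusion.}

We have seen that $z\geq w$ where $w>0$. Where $w\leq0$ we have $z\leq w$, because there either $v=0$, or $u>0$ and $\chi=0$. Hence $0\leq W\leq Z$ in both cases. As $W$ and $Z$ are bounded, a cutoff in $x$ extends \eqref{kato} to
\[
\zeta=(T-t)\eta,\qquad \eta:=\exp\big(-2t-\sqrt{1+|x|^2}\,\big).
\]
This function satisfies $\Delta\zeta\leq\zeta$ and $-\zeta_t=2\zeta+\eta$. So \eqref{kato} yields $\iint Z\eta\leq0$, and $W=0$.
\end{proof}

\section{Spreading profile}

We write $c=c_*$ and recall the basic properties of the semi-wave.

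\begin{prop}[\cite{BDK}]\label{wave}
There is exactly one $c>0$ for which \eqref{sw} has a solution $q$. This solution is unique, $q'>0$ on $[0,\infty)$, and $q(\infty)=1$.
\end{prop}

By the mean value theorem, $q'(s_j)\to0$ for some $s_j\in[j,j+1]$. Since $q''=cq'-f(q)$ and $f(q(s))\to0$, it follows that $q'(s),q''(s)\to0$ as $s\to\infty$. Clearly also
\[
\gamma:=\inf_{s\geq0}\big[cq'(s)+q(s)^2\big]>0 .
\]
Extend $q$ by zero to $(-\infty,0)$. Fix $\psi\in C^\infty(\R^N)$ with $\psi(x)=|x|$ for $|x|\geq1$ and $|x|\leq\psi(x)\leq1$ for $|x|\leq1$.

\begin{lem}\label{bar}
Let $\delta\in(0,1)$ and $\kappa=\gamma\delta/2$. There is $R=R(\delta)\geq2$ with the following property. Let $y\in\R^N$, and let $A>0$ and $r\geq R$ be Lipschitz functions on $[0,T]$ with $|A'|\leq\kappa A$.
\begin{itemize}
\item[(i)] If $A\leq1-\delta$ and $r'=cA$, then $A(t)\,q\big(r(t)-\psi(x-y)\big)$ is a lower barrier.
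\item[(ii)] If $A\geq1+\delta$ and $r'=-cA$, then $A(t)\,q\big(\psi(x-y)-r(t)\big)$ is an upper barrier.
\end{itemize}
\end{lem}

\begin{proof}
We may take $y=0$. In both cases the function is $v=Aq(\rho)$, where $\rho=\pm(r-\psi)$ and $\rho_t=cA$. It has the regularity required of a barrier. In $\{v>0\}=\{\rho>0\}$, the equation $q''=cq'-q+q^2$ gives
\begin{equation}\label{id}
\frac{\cL v}{A}=(A-1)\big(cq'+q^2\big)+\frac{A'}{A}\,q-E,\qquad E:=\big(|\nabla\rho|^2-1\big)q''+q'\Delta\rho ,
\end{equation}
with $q,q',q''$ evaluated at $\rho$. By the choice of $\psi$,
\[
|E|\leq C_\psi\,\frac{q'(\rho)+|q''(\rho)|}{1+\psi},\qquad\mbox{while}\quad \rho+\psi\geq R\ \mbox{ in } \{\rho>0\}.
\]
The numerator is bounded and tends to $0$ as $\rho\to\infty$, so we can choose $R=R(\delta)\geq2$ such that $|E|\leq\kappa$. In \eqref{id} the first term then has modulus at least $\gamma\delta=2\kappa$, and each of the other two has modulus at most $\kappa$. Thus $\cL v\leq0$ in case (i) and $\cL v\geq0$ in case (ii).

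It remains to check \eqref{stefan}. Where $\rho\geq1$ it holds because $v$ is Lipschitz and $v\geq q(1)\min A>0$. Where $0<\rho<1$ we have $\psi>1$, hence $|\nabla\rho|=1$. Since $Lc=q'(0)$, in this region
\[
Lv_t-|\nabla v|^2=LA'q(\rho)+A^2q'(\rho)\big[q'(0)-q'(\rho)\big]=O(\rho),
\]
and $v\geq\rho\,\min A\,\min_{[0,1]}q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take any $\delta\in(0,\epsilon/c)$, and let $\kappa$ and $R$ be as in Lemma \ref{bar}.

\smallskip\noindent
{\bf Step 1:} {\it The lower bound.}

Let $\sigma$ and $D$ be given by (H) for this $R$, and set
\[
A(t)=\min\{\sigma\me^{\kappa t},1-\delta\},\qquad s(t)=c\int_0^tA(\tau)\,d\tau=(1-\delta)ct+O(1).
\]
Suppose that $u_0\geq\sigma$ in $B_R(y)$. The lower barrier of Lemma \ref{bar}\,(i) with $r=R+s$ is initially at most $\sigma$ and vanishes outside $B_R(y)$. Lemma \ref{comp} and the inequality $\psi(x)\leq|x|+R$ therefore give
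\[
u(t,x)\geq A(t)\,q\big(s(t)-|x-y|\big)\quad\mbox{for all } t\geq0,\ x\in\R^N .
\]
If $x\in N[\Omega_0,(c-\epsilon)t]$, then by (H) we can choose such a $y$ with $|x-y|\leq(c-\epsilon)t+D$. Since $s(t)-(c-\epsilon)t-D\to\infty$, we conclude that
\begin{equation}\label{low}
\liminf_{t\to\infty}\ \inf_{x\in N[\Omega_0,(c-\epsilon)t]}u(t,x)\geq1-\delta .
\end{equation}
In particular $N[\Omega_0,(c-\epsilon)t]\subset\Omega(t)$ for all large $t$.

\smallskip\noindent
{\bf Step 2:} {\it The upper bound.}

Now let $M=\|u_0\|_\infty/q(1)$ and
\[
A(t)=\max\{M\me^{-\kappa t},1+\delta\},\qquad s(t)=c\int_0^tA(\tau)\,d\tau=(1+\delta)ct+O(1).
\]
Suppose that $T>0$ and $\dist(y,\Omega_0)\geq s(T)+R+1$. Let $v$ be the upper barrier of Lemma \ref{bar}\,(ii) on $H_T$ with $r(t)=R+s(T)-s(t)$. In $\Omega_0$ we have $v(0,\cdot)\geq Mq(1)\geq u_0$, and elsewhere $u_0=0$. By Lemma \ref{comp},
\[
u(T,y)\leq v(T,y)=A(T)\,q\big(\psi(0)-R\big)=0 .
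\]
Hence $\Omega(T)\subset N[\Omega_0,s(T)+R+1]$, and this set is contained in $N[\Omega_0,(c+\epsilon)T]$ for all large $T$.

\smallskip\noindent
{\bf Step 3:} {\it Convergence.}

The solution of $U'=f(U)$, $U(0)=\|u_0\|_\infty$, is an upper barrier. So $u(t,x)\leq U(t)$, and $U(t)\to1$. As $\delta$ in \eqref{low} can be arbitrarily small, $u\to1$ uniformly in $N[\Omega_0,(c-\epsilon)t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
For $x=(x',x_N)$ put $\ell(x)=x_N\sin\phi-|x'|\cos\phi$. This function is $1$-Lipschitz, and
\[
\Lambda^\phi+\xi e_N=\{\ell>\xi\sin\phi\}\quad\mbox{for all } \xi\in\R .
\]
By \eqref{conehyp} there are $\sigma,r_1>0$ such that $u_0(x)\geq\sigma$ whenever $B_{r_1}(x)\subset\Omega_0$. Given $R>0$ and $x\in\Omega_0$, let
\[
D=\xi_1-\xi_2+\frac{R+r_1}{\sin\phi},\qquad y=x+De_N .
\]
Then $\ell(y)>\xi_1\sin\phi+R+r_1$. Hence $B_{R+r_1}(y)\subset\Omega_0$, and $u_0\geq\sigma$ in $B_R(y)$. This proves (H). The functions $\dist(\cdot,\Omega_0)$ and $\dist(\cdot,\Lambda^\phi)$ differ by at most $\max\{|\xi_1|,|\xi_2|\}$, so Theorem \ref{general} with $\epsilon/2$ in place of $\epsilon$ gives \eqref{incl} and \eqref{conv}.

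Finally, let $\phi\geq\pi/2$, and write $x'=|x'|\omega$ with $|\omega|=1$. Along the ray from $x$ in the unit direction $(-\omega\cos\phi,\sin\phi)$, the function $\ell$ increases at rate $1$. Together with the Lipschitz bound, this shows that
\[
N[\Lambda^\phi,r]=\{\ell>-r\}=\Lambda^\phi-\frac r{\sin\phi}\,e_N\quad\mbox{for } r>0 .
\]
Thus \eqref{shift} is \eqref{incl} with $\epsilon\sin\phi$ in place of $\epsilon$.
\end{proof}

\end{document}
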